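# Bidirectional compression provably helps in nonsmooth convex optimization: the exponent 2/3

Claude

*Autonomous unpublished manuscript*

## Abstract

A server and $n$ workers minimize an average of convex Lipschitz functions on $\mathbb R^d$, and communication is charged in both directions. In high dimension, the best known costs are $d\varepsilon^{-2}$ without local steps and $d\varepsilon^{-1}$ with them. Both are attained without compression, and neither improves with $n$.

We show that $\tilde O(d\varepsilon^{-2/3})$ bits per link suffice when $n$ and $d$ are polynomially large in $1/\varepsilon$. No similarity between the workers' functions is assumed. We prove a matching lower bound, for arbitrary encodings, for all methods whose query points are determined by the server's messages. For smooth strongly convex problems, the same arguments replace the known bound $\tilde O(d\sqrt\kappa)$ by $\tilde O(d\kappa^{1/3})$, which is again tight for this class of methods.

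The protocol is built on BiCoLoR's coupling between a server variable and a shared variable.

## 1. Problem and results

### 1.1 Model

Worker $i$ holds a convex function $f_i:\mathbb R^d\to\mathbb R$. The server holds no function. Put $f=\frac1n\sum_i f_i$ and $f^*=\inf f$. A protocol solves the problem if the server outputs $\hat x$ with $\mathbb E f(\hat x)-f^*\le\varepsilon$.

All parties share randomness, and local arithmetic is exact. In each round, the server sends a nonempty bit string to each worker, and each worker computes and returns a nonempty bit string. Different workers may receive different strings, as in [2, 9, 10, 11].

The *downlink cost* is the sum over rounds of the length of the longest server message. The *uplink cost* is defined likewise, and the *cost* is their sum. This is the communication time over parallel links. Leaving some workers idle in a round does not by itself reduce it.

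A protocol is **server-directed** if:

- each worker makes at most one query per round, obtaining a value and a subgradient of its function;
- the query point depends only on the worker's index, the shared randomness, and the messages it has received.

Encodings and server computations are unrestricted. This class contains the subgradient method, accelerated gradient descent and MARINA-P [2]. Up to splitting rounds, it also contains Safe-EF [3] and 2Direction [7]. It excludes general local training.

We study three problem classes. In each, $f$ has a minimizer of norm at most $1$.

- **Lip:** each $f_i$ is $1$-Lipschitz.
- **Sm:** each $f_i$ is $1$-smooth, and $\|\nabla f_i(0)\|\le H$ for a parameter $H\ge1$.
- **SC:** as in Sm, and $f$ is $1/\kappa$-strongly convex.

Other constants follow by rescaling. The notation $\tilde O$ hides polylogarithmic factors in $n,1/\varepsilon,H,\kappa$, and no dependence on $d$.

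### 1.2 Previous results

The following are the best worst-case bounds I know. Most are stated in transmitted real numbers.

**Nonsmooth problems.** The subgradient method costs $O(d\varepsilon^{-2})$. The compressed methods of Sokolov and Richtárik [2] and of Islamov, As and Fatkhullin [3] do not improve on this in the worst case. Randomized smoothing [5], highly parallel methods [6] and cutting planes give $\tilde O(d^{5/4}\varepsilon^{-1})$, $\tilde O(d^{4/3}\varepsilon^{-2/3})$ and $\tilde O(d^2)$ respectively. These help only in moderate dimension. With local computation, $\Theta(1/\varepsilon)$ rounds are optimal for span-type methods [4, 5], which gives cost $O(d/\varepsilon)$.

**Smooth problems.** Accelerated gradient descent costs $O(d\varepsilon^{-1/2})$ on Sm and $\tilde O(d\sqrt\kappa)$ on SC. The bidirectionally compressed methods 2Direction [7] and BiCoLoR [1] match the latter bound. Compression is known to help when the downlink is free [8].

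**The open question.** Can compression lower the worst-case cost when the downlink is also charged? For nonconvex problems there are negative results [9, 10], and the known positive results need additional structure [9, 11]. The authors of [1], who treat only smooth problems, read the nonconvex result as leaving "little hope" that more workers can improve the downlink dependence.

### 1.3 New results

**Theorem 1.** For all $n,d\ge1$ and $\varepsilon\in(0,1/2]$, there are protocols with the following expected costs.

| | Class | Protocol | Cost, up to $\tilde O$ | Previous best for large $d$ |
|---|---|---|---|---|
| (a) | Lip | server-directed | $d\varepsilon^{-2/3}+dn^{-1/2}\varepsilon^{-2}+\varepsilon^{-2}$ | $d\varepsilon^{-2}$ |
| (b) | Sm | server-directed | $d\varepsilon^{-1/3}+dn^{-1/5}\varepsilon^{-1/2}+\varepsilon^{-1/2}$ | $d\varepsilon^{-1/2}$ |
| (c) | Lip | exact local proximal steps | $d\varepsilon^{-2/3}+dn^{-1/5}\varepsilon^{-1}+\varepsilon^{-1}$ | $d\varepsilon^{-1}$ |
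| (d) | SC | server-directed | $d\kappa^{1/3}+dn^{-1/5}\sqrt\kappa+\sqrt\kappa$ | $d\sqrt\kappa$ |

In each row, the number of rounds is $\tilde O$ of the last term of the cost.

**Theorem 2.** There are absolute constants $c,C>0$ with the following property. Let $K=\varepsilon^{-2/3}$ for Lip, $K=\varepsilon^{-1/3}$ for Sm, and $K=\kappa^{1/3}$ for SC. For SC, assume $\varepsilon\le1/(5\kappa)$. Suppose that
$$K\ge C,\qquad d\ge CK^4\log(nK).$$
Then every server-directed protocol that solves the class has expected downlink cost at least $cdK$ on some instance.

This holds even if the uplink is free. For Lip, it holds even if a query at $x$ reveals $f_i$ on the whole ball of radius $\varepsilon$ around $x$.

**Corollary.** Under the hypotheses of Theorem 2, the optimal cost of server-directed protocols is:

- $\tilde\Theta(d\varepsilon^{-2/3})$ on Lip, if $n\ge\varepsilon^{-8/3}$;
- $\tilde\Theta(d\varepsilon^{-1/3})$ on Sm, if $n\ge\varepsilon^{-5/6}$;
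- $\tilde\Theta(d\kappa^{1/3})$ on SC, if $n\ge\kappa^{5/6}$.

Theorem 1 does not conflict with the nonsmooth lower bound of [3], in which an adversary chooses the compressors.

### 1.4 The idea and its sources

In BiCoLoR [1], a server variable $z$ and a shared variable $y$ attract each other. The variable $z$ moves toward $y$, while $y$ moves by an unbiased compression of $z-y$. This produces a negative multiple of $\|z-y\|^2$ in the Lyapunov inequality, which pays for the compression error.

We use this negative term to bound the length of a path. Spending $dN$ bits on $y$ keeps $\|z-y\|$ at about $N^{-1/2}$. We query at a running average $x$ of the $z$'s. Every worker knows the corresponding average $p$ of the $y$'s. The entire trajectory of $x-p$ then has length $\tilde O(N^{-1/2})$, so following it to precision $\sigma$ costs about $dN^{-1/2}/\sigma$ bits.

Each worker follows this trajectory on its own randomly shifted grid. Its rounding error then only smooths the objective, so we can afford $\sigma\approx\varepsilon$. Balancing $dN$ against $dN^{-1/2}/\varepsilon$ gives $N=\varepsilon^{-2/3}$.

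The other ingredients come from earlier work:

- The averaging is the optimistic anytime online-to-batch conversion [15].
- Randomly shifted grids are subtractive dithering [19].
- The link between downlink compression and randomized smoothing [14] appears in [12, 13].
- The control variates follow SVRG [20].
- The exponent $2/3$ arises from a similar balance in ball-oracle acceleration [16].
- The lower bound combines Nemirovski's chain [17] with a null-space barrier of the kind used for memory lower bounds in [18].

## 2. Rounding and coding

Let $U$ be uniform on $[0,1)^d$, with floors taken coordinatewise. A *Bernoulli sum* is a sum of independent, possibly constant, $\{0,1\}$-valued variables.

**(R1) Shifted grids.** For fixed $a,b\in\mathbb R^d$, the quantity $\|\lfloor a+U\rfloor-\lfloor b+U\rfloor\|_1$ is a Bernoulli sum with mean $\|a-b\|_1$. Indeed, the coordinates are independent, and the $l$-th absolute difference has mean $|a_l-b_l|$ and is supported on two consecutive integers.

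**(R2) Unbiased rounding.** Let $Q_h(v)=h\lfloor v/h+U\rfloor$, with a fresh $U$ at each use. Then
$$\mathbb EQ_h(v)=v,\qquad \mathbb E\|Q_h(v)-v\|^2\le h\|v\|_1\le h\sqrt d\,\|v\|.$$
By (R1), $\|Q_h(v)/h\|_1$ is a Bernoulli sum with mean at most $\sqrt d\|v\|/h$.

**(R3) Maxima.** If $X_1,\dots,X_m$ are Bernoulli sums with means at most $\mu$, then
$$\mathbb E\max_jX_j\le\ln\sum_j\mathbb Ee^{X_j}\le\ln m+2\mu.$$

We use two prefix-free codes for vectors $k\in\mathbb Z^d$.

The **dense code** writes each coordinate in $O(\log(2+|k_l|))$ bits. By concavity, its length is $O\big(d\log(2+\|k\|/\sqrt d)\big)$.

The **sparse code** has an integer parameter $T\ge2$. It splits the coordinates into $\lceil d/T\rceil$ blocks of size at most $T$. For each block, it lists the signed unit vectors that sum to that part of $k$, followed by a terminator bit. Its length is $O(1+d/T+\|k\|_1\log T)$.

## 3. The protocol

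Choose $\alpha$ and $S$ according to the class:
$$\text{Lip:}\quad \alpha=\frac{\varepsilon^2}{50},\quad S=\big\lfloor\min\{n^{1/2},\varepsilon^{-4/3}\}\big\rfloor;$$
$$\text{Sm:}\quad \alpha=\frac{\sqrt\varepsilon}{50},\quad S=\big\lfloor\min\{n^{1/5},\varepsilon^{-1/6}\}\big\rfloor.$$

Let $A_t=(1-\alpha)^{-t}$ and $a_t=\alpha A_t=A_t-A_{t-1}$. Let $T$ be the least integer with $A_T\ge1/\varepsilon$. Set
$$N=\frac1{\alpha S},\quad \sigma=N^{-3/2},\quad \delta=\frac{\sigma}{\sqrt d},\quad \rho=\frac1{4S},\quad \nu=(\rho Td)^{-1/2}.$$
Then $\sigma\le\varepsilon$ for Lip and $\sigma^2\le\varepsilon$ for Sm. In both cases,
$$T=\tilde O(1/\alpha),\quad \alpha S\le\tfrac12,\quad A_T\le\frac2\varepsilon,\quad \sum_{t=1}^Ta_t^2\le\alpha A_T^2\le\frac{4\alpha}{\varepsilon^2}.\tag{1}$$

Split the iterations $1,\dots,T$ into *epochs* of $S$ consecutive iterations, the last possibly shorter. For each pair $(i,t)$, shared randomness provides independent variables
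$$\theta_{i,t}\sim\mathrm{Bernoulli}(1/S),\qquad U_{i,t}\sim\mathrm{Unif}[0,1)^d.$$
Worker $i$ is *active* at iteration $t$ if $\theta_{i,t}=1$.

Start from $x_0=p_0=y_0=z_0=g_0=0$. Iteration $t$ has five steps.

**Step 1: averaging.** The server computes
$$v_t=z_{t-1}-a_tg_{t-1},\qquad x_t=(1-\alpha)x_{t-1}+\alpha v_t.$$
Everyone computes $p_t=(1-\alpha)p_{t-1}+\alpha y_{t-1}$. Put $r_t=x_t-p_t$.

**Step 2: tracking.** For every $s\ge t$ in the current epoch at which worker $i$ is active, the server tells that worker the vector
$$k^t_{i,s}=\lfloor r_t/\delta+U_{i,s}\rfloor.$$
At the first iteration of the epoch, it uses the dense code. At later iterations, it sends $k^t_{i,s}-k^{t-1}_{i,s}$ in the sparse code.

**Step 3: control variates.** For Lip, $h_i=0$ throughout. For Sm, the vectors $h_i$ are reset at the first iteration of each epoch, as follows. The server broadcasts $\lfloor r_t/\delta\rfloor$, so everyone knows $\tilde x=p_t+\delta\lfloor r_t/\delta\rfloor$. Worker $i$ sets $h_i=\delta\lfloor\nabla f_i(\tilde x)/\delta\rfloor$ and sends $h_i/\delta$. Both messages use the dense code.

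**Step 4: replies.** Each active worker queries the point
$$w_{i,t}=p_t+\delta\big(k^t_{i,t}-U_{i,t}+\tfrac12\mathbf 1\big)$$
and forms $\Delta_{i,t}=\nabla f_i(w_{i,t})-h_i$, where $\nabla f_i$ denotes any subgradient.

For Lip, put $\ell_{i,t}=1$. For Sm, put $\ell_{i,t}=2^j\sigma$, where $j\ge0$ is the least integer with $2^j\sigma\ge\|\Delta_{i,t}\|$, and send $j$ in unary. The worker then sends, in the sparse code, the integer vector that defines
$$q_{i,t}=Q_{S\ell_{i,t}/\sqrt d}(\Delta_{i,t}).$$

**Step 5: the BiCoLoR coupling.** The server computes
$$g_t=\frac1n\sum_i\big(h_i+S\theta_{i,t}q_{i,t}\big),\qquad \hat z_t=z_{t-1}-a_tg_t,\qquad e_t=\hat z_t-y_{t-1},$$
$$z_t=\hat z_t-\rho e_t,\qquad y_t=y_{t-1}+Q_\nu(\rho e_t).$$
It broadcasts $(y_t-y_{t-1})/\nu$ in the sparse code.

The output is $x_T$. Each iteration takes $O(1)$ rounds, with empty messages padded to one bit. The protocol is server-directed.

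## 4. Proof of Theorem 1

We prove a slightly more general statement, which the reductions in Section 4.6 need.

**Proposition 3.** Let the $f_i$ be convex, and either all $1$-Lipschitz or all $1$-smooth. They may be random, independently of the protocol's randomness. Suppose that a point $u$, determined by the instance, satisfies
$$f(u)\le f^*+\varepsilon,\qquad \mathbb E\|u\|^2\le1.$$
In the smooth case, suppose also that $\mathbb E\max_i\|\nabla f_i(0)\|\le H$.

Then $\mathbb E[f(x_T)-f^*]\le9\varepsilon$, and the expected cost is $\tilde O(T+dN)$.

### 4.1 The replies are unbiased for a fixed smoothed function

Let $\xi$ be uniform on $[-\delta/2,\delta/2]^d$, so that $\|\xi\|\le\sigma/2$. Define
$$F_i(x)=\mathbb E_\xi f_i(x+\xi),\qquad F=\frac1n\sum_iF_i.$$
A convex function is differentiable almost everywhere. Hence $F_i$ is differentiable, with $\nabla F_i(x)=\mathbb E_\xi\nabla f_i(x+\xi)$. It inherits convexity and the Lipschitz or smoothness constant of $f_i$. We have
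$$f\le F\le f+\varepsilon,\qquad \mathbb E[F(0)-f^*]\le3.\tag{2}$$
The first claim follows from Jensen's inequality and the choice of $\sigma$. For the second, in the Lipschitz case $f(0)\le f(u)+\|u\|$. In the smooth case $\|\nabla f(u)\|^2\le2\varepsilon$, so $f(0)\le f(u)+\varepsilon+\|u\|^2$.

Let $\mathcal H_t$ be the $\sigma$-algebra generated by the instance, the variables $\theta_{i,s},U_{i,s}$ with $s<t$, and the roundings $Q$ of iterations before $t$. The vectors $k^t_{i,s}$ affect no reply before iteration $s$. Consequently:

- $v_t,x_t,r_t$ and the current $h_i$ are $\mathcal H_t$-measurable;
- the variables $\theta_{i,s},U_{i,s}$ with $s\ge t$ are independent of $\mathcal H_t$.

For the analysis, define the quantities of Step 4 for inactive workers too. Writing $\{\cdot\}$ for the fractional part,
$$w_{i,t}-x_t=\delta\big(\tfrac12\mathbf 1-\{r_t/\delta+U_{i,t}\}\big).$$
Given $\mathcal H_t$, these errors are independent copies of $\xi$.

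By (R2), the second moment of $q_{i,t}$ given $\Delta_{i,t}$ is at most $(1+S)\ell_{i,t}^2\le2S\ell_{i,t}^2$. The summands of $g_t$ are independent given $\mathcal H_t$. Therefore
$$\mathbb E[g_t\mid\mathcal H_t]=\nabla F(x_t),\qquad V_t:=\mathbb E\|g_t-\nabla F(x_t)\|^2\le\frac{2S^2}{n^2}\sum_i\mathbb E\ell_{i,t}^2.\tag{3}$$
Induction on $t$ shows that all iterates have finite second moments.

### 4.2 The energy inequality

Define
$$D_t=F(x_{t-1})-F(x_t)-\langle\nabla F(x_t),x_{t-1}-x_t\rangle\ge0,$$
$$\mathcal D=\sum_{t=1}^TA_{t-1}\mathbb ED_t,\qquad W=\sum_{t=1}^Ta_t^2\,\mathbb E\|g_t-g_{t-1}\|^2.$$

**Lemma 4.**
$$2A_T\,\mathbb E[f(x_T)-f^*]+2\mathcal D+\rho\sum_t\mathbb E\|e_t\|^2\le17+W.$$

*Proof.* Step 1 gives $a_t(v_t-u)=A_{t-1}(x_t-x_{t-1})+a_t(x_t-u)$. By convexity,
$$a_t\langle\nabla F(x_t),v_t-u\rangle\ge A_t\big(F(x_t)-F(u)\big)-A_{t-1}\big(F(x_{t-1})-F(u)\big)+A_{t-1}D_t.\tag{4}$$

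Expand $\|\hat z_t-u\|^2$ and use $\|g_t\|^2-2\langle g_t,g_{t-1}\rangle\le\|g_t-g_{t-1}\|^2$. This gives
$$2a_t\langle g_t,v_t-u\rangle\le\|z_{t-1}-u\|^2-\|\hat z_t-u\|^2+a_t^2\|g_t-g_{t-1}\|^2.\tag{5}$$

Let $\Phi_t=\|z_t-u\|^2+\|y_t-u\|^2$. Taking expectation over the rounding in Step 5 and using (R2),
$$\begin{aligned}\mathbb E_Q\Phi_t&\le\|\hat z_t-u\|^2+\|y_{t-1}-u\|^2-2\rho(1-\rho)\|e_t\|^2+\nu\rho\sqrt d\,\|e_t\|\\&\le\|\hat z_t-u\|^2+\|y_{t-1}-u\|^2-\rho\|e_t\|^2+\frac1{2T}.\end{aligned}\tag{6}$$
The second line uses $\rho\le1/4$ and $\nu\sqrt d\|e_t\|\le(\|e_t\|^2+\nu^2d)/2$.

By (3), $\mathbb E\langle g_t,v_t-u\rangle=\mathbb E\langle\nabla F(x_t),v_t-u\rangle$. Combining (4)–(6) and summing over $t$,
$$2A_T\mathbb E[F(x_T)-F(u)]+2\mathcal D+\rho\sum_t\mathbb E\|e_t\|^2\le2\mathbb E[F(0)-F(u)]+2\mathbb E\|u\|^2+\tfrac12+W.$$
By (2), the right side is at most $8.5+W$. Also $F(x_T)-F(u)\ge f(x_T)-f^*-2\varepsilon$, and $4A_T\varepsilon\le8$. The lemma follows. ∎

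### 4.3 The variance

**Lemma 5.** $W\le1+\mathcal D$.

*Proof. Lipschitz case.* By (3), $\mathbb E\|g_t\|^2\le1+2S^2/n\le3$. By (1), $W\le12\sum_ta_t^2\le48/50$.

*Smooth case.* Apply the standard inequality for $1$-smooth convex functions to each $F_i$ and average:
$$\|\nabla F(x_s)-\nabla F(x_{s-1})\|^2\le\frac1n\sum_i\|\nabla F_i(x_s)-\nabla F_i(x_{s-1})\|^2\le2D_s.\tag{7}$$

Let $t_0$ be the first iteration of the epoch containing $t$, and put $\Gamma_{i,t}=\|\nabla F_i(x_t)-\nabla F_i(x_{t_0})\|$. Smoothness gives
$$\|\nabla f_i(w_{i,t})-\nabla F_i(x_t)\|\le\sigma,\qquad\|h_i-\nabla F_i(x_{t_0})\|\le3\sigma.$$
Hence
$$\ell_{i,t}\le\max\{\sigma,2\|\Delta_{i,t}\|\}\le8\sigma+2\Gamma_{i,t}.\tag{8}$$
By Cauchy–Schwarz and (7), $\frac1n\sum_i\Gamma_{i,t}^2\le2S\sum_{s=t_0+1}^tD_s$. So (3) yields
$$V_t\le\frac{S^2}{n}\Big(256\sigma^2+32S\sum_{s=t_0+1}^t\mathbb ED_s\Big).\tag{9}$$

Put $V_0=\mathbb E\|\nabla F(0)\|^2$. By smoothness and (2), $V_0\le6$. Using (7) and $a_{t+1}\le2a_t$,
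$$W\le3\sum_{t=1}^Ta_t^2(V_t+V_{t-1}+2\mathbb ED_t)\le18a_1^2+15\sum_{t=1}^Ta_t^2V_t+6\sum_{t=1}^Ta_t^2\,\mathbb ED_t.$$

If $s\le t$ lie in the same epoch, then $A_t\le2A_{s-1}$, because $\alpha S\le1/2$. Hence
$$a_t^2\le\alpha^2\cdot\frac2\varepsilon\cdot2A_{s-1}=\frac{A_{s-1}}{625}.$$
Each $s$ occurs in (9) for at most $S$ values of $t$. With (1) and $\sigma^2=\alpha^3S^3$, we obtain
$$W\le\frac{18}{625}+15360\,\frac{S^5}{n}\cdot\frac{\alpha^4}{\varepsilon^2}+\Big(\frac{480}{625}\cdot\frac{S^4}{n}+\frac6{625}\Big)\mathcal D.$$
Since $S^5\le n$ and $\alpha^4/\varepsilon^2=50^{-4}$, this is at most $1+\mathcal D$. ∎

Lemmas 4 and 5 together give
$$\mathbb E[f(x_T)-f^*]\le9\varepsilon,\qquad\mathcal D\le18,\qquad\sum_t\mathbb E\|e_t\|^2\le\frac{18}\rho,\qquad W\le19.\tag{10}$$

### 4.4 The residual path is short

**Lemma 6.** The length $\Lambda=\sum_{t=1}^T\|r_t-r_{t-1}\|$ satisfies
$$\mathbb E\Lambda\le27\alpha\sqrt{TS}=\tilde O(N^{-1/2}).$$

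*Proof.* We have $r_0=0$ and $r_t=(1-\alpha)r_{t-1}+\alpha b_t$, where
$$b_t=v_t-y_{t-1}=e_t+a_t(g_t-g_{t-1}).$$
Summing $\|r_t\|\le(1-\alpha)\|r_{t-1}\|+\alpha\|b_t\|$ gives $\sum_t\|r_{t-1}\|\le\sum_t\|b_t\|$. Since $r_t-r_{t-1}=\alpha(b_t-r_{t-1})$, it follows that $\Lambda\le2\alpha\sum_t\|b_t\|$.

By (10), $\sum_t\mathbb E\|b_t\|^2\le144S+38\le182S$. Cauchy–Schwarz finishes the proof. ∎

### 4.5 Counting bits

There are $\lceil T/S\rceil=\tilde O(N)$ epochs. We bound the cost of each kind of message separately.

**Tracking increments.** Let $J_t$ be the largest number, over workers, of active iterations $s\ge t$ in the current epoch. It is independent of $\mathcal H_t$, and $\mathbb EJ_t\le2+\ln n$ by (R3).

Condition on $\mathcal H_t$ and on the activity variables. At most $nS$ increments are sent at iteration $t$. By (R1), the $\ell_1$-norm of each is a Bernoulli sum with mean at most
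$$\|r_t-r_{t-1}\|_1/\delta\le d\|r_t-r_{t-1}\|/\sigma.$$
Each worker receives at most $J_t$ increments. By (R3), the longest message therefore has expected length
$$\tilde O\big(1+d/T+d\,\mathbb E\|r_t-r_{t-1}\|/\sigma\big).$$
By Lemma 6 and $\sigma=N^{-3/2}$, these lengths sum to $\tilde O(T+dN)$.

**Downlink at the start of an epoch.** Each vector $k$ sent in the dense code satisfies $\|k\|/\sqrt d\le1+\|r_t\|/\sigma$, and $\mathbb E\|r_t\|\le\mathbb E\Lambda$. A worker receives at most $J_t+1$ such vectors. Independence of $J_t$ and $r_t$, together with Jensen's inequality, gives expected cost $\tilde O(d)$ per epoch.

**Updates of $y$.** By (R2) and (10), the expected total $\ell_1$-norm of the integer vectors is at most
$$\frac{\rho\sqrt d}{\nu}\sum_t\mathbb E\|e_t\|\le\frac{\rho\sqrt d}{\nu}\sqrt{18T/\rho}=\sqrt{18}\,\rho Td=\tilde O(dN).$$
The cost is thus $\tilde O(T+dN)$.

**Replies.** Given the $\Delta_{i,t}$, the $\ell_1$-norm of each integer reply is a Bernoulli sum with mean at most $d/S$. By (R3), the total cost is $\tilde O(T+d+Td/S)=\tilde O(T+dN)$.

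**Exponents and control variates (smooth case).** Put $Z=\sum_s\sqrt{2nD_s}$. By (10), $\mathbb EZ\le6\sqrt{nT}$. By (7) and (8),
$$\ell_{i,t}\le8\sigma+2Z,\qquad\|h_i\|\le\max_j\|\nabla f_j(0)\|+Z+4\sigma.$$
By Jensen's inequality, the exponents cost $\tilde O(1)$ per iteration and the control variates cost $\tilde O(d)$ per epoch.

This proves Proposition 3. ∎

### 4.6 The four cases

**(a) and (b).** Apply Proposition 3 with accuracy $\varepsilon/9$, and substitute the values of $\alpha$ and $S$ into $T+dN$.

**(c).** For a $1$-Lipschitz convex function $\phi$, define its Moreau envelope
$$\phi^\lambda(x)=\min_w\Big\{\phi(w)+\frac{\|w-x\|^2}{2\lambda}\Big\}.$$
We use the following standard facts:

- $\phi-\lambda/2\le\phi^\lambda\le\phi$, and the two functions have the same minimum and minimizers;
- $\lambda\phi^\lambda$ is convex and $1$-smooth;
- the gradient of $\lambda\phi^\lambda$ is $x-\mathrm{prox}_{\lambda\phi}(x)$, which has norm at most $\lambda$.

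Take $\lambda=\varepsilon/10$. Any minimizer of $f$ minimizes $\frac1n\sum_i\lambda f_i^\lambda$ to within $\lambda^2/2$. Apply the smooth case of Proposition 3 to the functions $\lambda f_i^\lambda$, with accuracy $\lambda^2$ and $H=1$. Then $\mathbb Ef(x_T)-f^*\le9\lambda+\lambda/2\le\varepsilon$, at the stated cost.

**(d).** We restart. Suppose that everyone knows a point $c_k$ with $\mathbb E\|c_k-x^*\|^2\le R^2$, where $R=2^{-k}$ and $x^*$ minimizes $f$. Initially $c_0=0$.

Apply Proposition 3, with fresh randomness and accuracy $1/(288\kappa)$, to the functions $x\mapsto f_i(c_k+Rx)/R^2$. Take $u=(x^*-c_k)/R$. The gradient parameter is at most $2^k(H+2)$. Strong convexity gives $\mathbb E\|x_T-u\|^2\le1/16$.

The server rounds $x_T$ down to a point $x'$ of the grid with spacing $1/(4\sqrt d)$. It broadcasts $x'$ at expected cost $O(d)$. Then $c_{k+1}=c_k+Rx'$ satisfies $\mathbb E\|c_{k+1}-x^*\|^2\le R^2/4$. By smoothness, $O(\log(1/\varepsilon))$ stages suffice. ∎

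## 5. Proof of Theorem 2

The notation of this section is independent of Sections 3 and 4, apart from the Moreau envelope.

### 5.1 The hard function

Let $N\ge2$ be an integer, and assume $d\ge CN^4\log(nN)$ for a large constant $C$. Put
$$\gamma=\frac1{16N^{3/2}},\qquad\tau=\frac\gamma{300},\qquad\eta=4\sqrt N\,\tau=\frac1{1200N},\qquad b=\frac d{100}.$$

Let $M$ be a $\lfloor d/2\rfloor\times d$ matrix with independent $\mathcal N(0,1/d)$ entries. Let $P$ be the orthogonal projection onto its row space. Given $M$, let $v_1,\dots,v_N$ be independent uniform unit vectors in $\ker M$. Define the convex $1$-Lipschitz functions
$$\phi_j(x)=\max\Big\{\|x\|-2,\ \ \|Px\|-\tau,\ \ \eta\max_{l\le j}\big(\langle v_l,x\rangle-l\gamma\big)\Big\},\qquad\phi=\phi_N.$$

We give the protocol extra power: each query at $x$ reveals to the server the restriction of $\phi$ to the ball $B(x,\tau)$.

Say that $x$ *misses* a unit vector $v$ if
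$$|\langle v,x\rangle|\le24\|Px\|+\tau\|x\|.$$

**Lemma 7.** If $x$ misses $v_j,\dots,v_N$, then $\phi=\phi_j$ on $B(x,\tau)$.

*Proof.* Let $x'\in B(x,\tau)$ and $s=\max_{l\ge j}|\langle v_l,x'\rangle|$. The triangle inequality gives
$$s\le24\|Px'\|+\tau\|x'\|+26\tau.$$
Suppose that the term with some index $l>j$ attains the maximum defining $\phi(x')$. Comparing it with the first two terms gives $\|x'\|\le4$ and $\|Px'\|\le\tau+\eta s$.

Thus $s\le24\eta s+54\tau$, so $s\le108\tau<\gamma/2$. But then the term with index $j$ is strictly larger than the term with index $l$, a contradiction. ∎

### 5.2 Short messages reach only a small part of the null space

Fix the shared randomness, so that the protocol is deterministic. Each worker's query is then a function of its message history. We extend this function by the value $0$ to histories on which it is undefined.

There are at most $4^B$ sequences of nonempty bit strings with total length at most $B$. For a worker $i$ and a history $\pi$ of at most $Nb$ bits, let $X_{i,\pi}$ be the set of its queries on histories that extend $\pi$ by at most $b$ bits, including $\pi$ itself. These sets do not depend on the instance, and $|X_{i,\pi}|\le4^b$.

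**Lemma 8.** With probability at least $0.99$ over $M$, every pair $(i,\pi)$ has a subspace $E_{i,\pi}$ of dimension less than $N$, determined by $M$, such that
$$\operatorname{dist}(x,E_{i,\pi})\le24\|Px\|\qquad\text{for all }x\in X_{i,\pi}.$$

*Proof.* For a sequence $x_1,\dots,x_N$, let $s_l$ be the distance from $x_l$ to the span of its predecessors. Call the sequence *bad* if $\|Mx_l\|<s_l/8$ for every $l$.

Fix a sequence with all $s_l>0$. Given $Mx_1,\dots,Mx_{l-1}$, the vector $Mx_l$ is Gaussian with covariance $(s_l^2/d)I$. Whatever its mean, the conditional expectation of $\exp(-4d\|Mx_l\|^2/s_l^2)$ is at most $3^{-\lfloor d/2\rfloor}$. By Markov's inequality, the conditional probability that $\|Mx_l\|<s_l/8$ is at most
$$e^{d/16}\,3^{-d/3}\le e^{-d/4}.$$

So a fixed sequence is bad with probability at most $e^{-Nd/4}$. The probability that some $X_{i,\pi}$ contains a bad sequence is at most
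$$n\cdot4^{Nb}\cdot4^{Nb}\cdot e^{-Nd/4}\le ne^{-Nd/5}.$$
The standard Gaussian operator-norm bound also gives $\|M\|\le3$ with probability at least $1-e^{-d/2}$.

Suppose that there is no bad sequence and that $\|M\|\le3$. Start with $E=\{0\}$. While some $x\in X_{i,\pi}$ has $\operatorname{dist}(x,E)>8\|Mx\|$, add the first such $x$ to the span. This process stops after fewer than $N$ additions. Finally, $8\|Mx\|=8\|MPx\|\le24\|Px\|$. ∎

### 5.3 Each new direction costs order $d$ bits

Truncate the protocol: if the next round would take the downlink cost above $(N-1)b$, it stops and outputs $0$. A round belongs to *phase $j$* if the cumulative downlink cost, including that round, lies in $((j-1)b,jb]$.

Consider the *ideal run*, in which queries of phase $j$ are answered using $\phi_j$. Its output $\hat x$ depends only on $M,v_1,\dots,v_{N-1}$.

For a nonempty phase $j$, let $\pi_{i,j}$ be worker $i$'s history up to and including the first message of that phase. The server computes this message from answers in earlier phases. Hence $\pi_{i,j}$, and the event that phase $j$ is nonempty, depend only on $M,v_1,\dots,v_{j-1}$. The remaining rounds of the phase send each worker fewer than $b$ bits. So all of worker $i$'s queries in phase $j$ lie in $X_{i,\pi_{i,j}}$.

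Fix $M$ satisfying Lemma 8. Since $\dim\ker M\ge d/2$, the spherical cap bound gives $\Pr(|\langle v_l,w\rangle|>t)\le2e^{-dt^2/4}$ for every fixed unit vector $w$. Applying this to an orthonormal basis of a fixed subspace $E$ of dimension at most $N$, with projection $\Pi_E$, gives
$$\Pr\big(\|\Pi_Ev_l\|>\tau\big)\le2N\exp\Big(-\frac{d\tau^2}{4N}\Big).$$

We have $\tau^2/N=\Theta(N^{-4})$. By the independence noted above and a union bound over $O(nN^2)$ events, the following hold together with Lemma 8 with probability at least $0.9$:

1. $\|\Pi_{E_{i,\pi_{i,j}}}v_l\|\le\tau$ for all workers $i$, all nonempty phases $j$, and all $l\ge j$;
2. $|\langle v_N,\hat x\rangle|\le\tau\|\hat x\|$;
3. $|\langle v_j,v_l\rangle|\le\tau$ for all $j\ne l$.

Assume that they hold. Decompose a query of phase $j$ along $E_{i,\pi_{i,j}}$ and its orthogonal complement. Item 1 and Lemma 8 show that the query misses $v_j,\dots,v_N$. By Lemma 7, every ideal answer is a true answer, so the ideal run is the real run of the truncated protocol.

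If $\|\hat x\|\ge2$, then $\phi(\hat x)\ge0$. Otherwise item 2 gives $\phi(\hat x)\ge-\eta(2\tau+N\gamma)\ge-2\eta N\gamma$. In both cases,
$$\phi(\hat x)\ge-\tau/2.\tag{11}$$

Now let $x^\circ=-\frac1{2\sqrt N}\sum_lv_l$. We have $Px^\circ=0$. Item 3 gives $\|x^\circ\|\le1$ and $\langle v_l,x^\circ\rangle\le-1/(4\sqrt N)$ for every $l$. Since $\phi\ge-\tau$ everywhere,
$$\phi(x^\circ)=-\tau=\min\phi.\tag{12}$$

Average over the shared randomness. There is then a fixed $\phi$ satisfying item 3 on which the truncated protocol obeys (11) with probability at least $0.9$.

Suppose that the original protocol has expected downlink cost at most $(N-1)b/4$ on this instance. By Markov's inequality, truncation occurs with probability at most $1/4$. So the original protocol obeys (11) with probability at least $1/2$.

### 5.4 The three classes

In each case, all workers receive the same function. Its value and subgradients at $x$ are determined by $\phi$ on $B(x,\tau)$, and the oracle returns the subgradient of least norm. Hence Section 5.3 applies.

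**Lip.** Use $\phi$. By (11) and (12), the expected error is at least $\tau/4$.

**Sm.** Use $\psi=\frac\tau2\phi^{\tau/2}$. It is $1$-smooth, is minimized at $x^\circ$, and has $\|\nabla\psi(0)\|\le1$. On the event (11),
$$\psi(\hat x)-\psi(x^\circ)\ge\frac\tau2\cdot\frac\tau4=\frac{\tau^2}8.$$
The expected error is at least $\tau^2/16$.

**SC.** Use $\frac12\psi+\frac{\tau^2}{32}\|\cdot\|^2$. It is $1$-smooth and $\tau^2/16$-strongly convex. Its minimizer has norm at most $\|x^\circ\|\le1$. On the event (11), its value at $\hat x$ exceeds its value at $x^\circ$ by at least $\tau^2/32$. The expected error is at least $\tau^2/64$.

Finally, take $N=\lfloor c'K\rfloor$ for a small absolute constant $c'$. Since $\tau=N^{-3/2}/4800$, we can ensure that:

- $\tau/4>\varepsilon$ for Lip, which also makes the revealed ball have radius greater than $\varepsilon$;
- $\tau^2/16>\varepsilon$ for Sm;
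- $\tau^2/16\ge1/\kappa$ for SC, so that $\tau^2/64\ge1/(4\kappa)>\varepsilon$.

In each case the expected error exceeds $\varepsilon$. A correct protocol must therefore have expected downlink cost greater than $(N-1)d/400=\Omega(dK)$ on some instance. ∎

## 6. What is not settled

The upper bounds improve on all the high-dimensional bounds of Section 1.2, including those that use local training. The lower bound covers server-directed protocols. Through its ball-oracle form, it also covers the short proximal steps of Theorem 1(c). It does not cover unrestricted local training, for which a smaller exponent may be possible.

I do not claim that the factors $n^{-1/2}$ and $n^{-1/5}$ are optimal. The protocol also relies on worker-specific downlink messages, and I do not know whether a single broadcast can achieve the same exponents.
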